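\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wS}{\widetilde S}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\searrow}
\newcommand{\sms}{\rightsquigarrow}
\newcommand{\Convex}{\mathrm{Convex}}
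\newcommand{\AConvex}{\mathrm{AConvex}}
\newcommand{\QConvex}{\mathrm{QConvex}}
\newcommand{\AQConvex}{\mathrm{AQConvex}}
\DeclareMathOperator{\Curr}{Curr}
\DeclareMathOperator{\Dil}{Dil}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Smoothing inequalities and length spectra of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a function on the curves of a closed orientable surface of genus at least two is the marked length spectrum of a geodesic metric inducing the topology of the surface if and only if it is additive, has positive systole, and does not increase when an essential crossing is smoothed.

We then remove additivity from the duality theorem of Mart\'inez-Granado and Thurston. Convex curve functionals are exactly the maxima of intersection numbers over compact sets of geodesic currents. The optimal rate at which smoothings turn copies of a filling multi-curve into copies of another multi-curve is the supremum of the ratios of their intersection numbers. Consequently, every homogeneous functional that satisfies smoothing extends continuously from filling multi-curves to filling currents. Finally, we prove their conjecture that the space of convex curve functionals is locally compact, together with its oriented and quasi-convex versions.
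\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a closed, connected, orientable surface of genus at least two. A length metric on $S$ assigns to each multi-curve the infimal length of its representatives. This function, the \emph{marked length spectrum}, is additive over components. It also satisfies \emph{smoothing}: it does not increase when a multi-curve is cut and reglued at an essential crossing.

Mart\'inez-Granado and Thurston \cite{MGT26} proved that the functions with these two properties are the intersection numbers $i(\mu,\cdot)$ with the geodesic currents $\mu$ of Bonahon \cite{Bon86,Bon88}. They asked whether every such function with positive systole comes from a metric, and what the smoothing axiom implies without additivity. In this paper we answer these questions.

\begin{mainthm}\label{thm:metric}
For a curve functional $f$ on $S$, the following are equivalent.
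\begin{enumerate}[(a)]
\item $f$ is the marked length spectrum of a geodesic metric that induces the topology of $S$.
\item $f$ is additive, satisfies smoothing, and has a positive lower bound on curves.
\item $f=i(\mu,\cdot)$ for a filling geodesic current $\mu$.
\end{enumerate}
The metric in \textup{(a)} can be chosen to have finite Hausdorff $2$-measure. Moreover, for every geodesic current $\mu$, filling or not, $i(\mu,\cdot)$ is the translation length function of a $\pi_1(S)$-invariant length pseudo-metric on the universal cover that is Lipschitz with respect to a hyperbolic metric.
\end{mainthm}

The new statements are (c)$\Rightarrow$(a) and the last two sentences. They answer the question on continuity and non-degeneracy in \cite[\S8.4]{MGT26}.

The closest earlier construction is the pseudo-metric of Burger, Iozzi, Parreau and Pozzetti \cite[\S4]{BIPP21}, which measures the geodesics separating two points. It has the correct spectrum, but it may be degenerate, and De Rosa and Mart\'inez-Granado \cite{dRMG22} showed that it is discontinuous whenever $\mu$ has an atom. For a finite multi-curve, \cite[\S8.4]{MGT26} sketches a repair by thickening the strands. A general current may have a dense set of atoms as well as a diffuse part. We treat all currents at once by redrawing multi-curves with uniformly bounded density, without creating new crossings.

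\subsection{Convex curve functionals}

Some natural lengths, such as the square root of extremal length, satisfy smoothing but are only subadditive and homogeneous. These \emph{convex} functionals extend continuously to currents \cite{MGT21}. We classify them.

Say that $\mu$ \emph{dominates} $\nu$ if $i(\mu,c)\ge i(\nu,c)$ for every curve $c$. A set of currents is \emph{downward closed} if it contains every current dominated by one of its elements.

\begin{mainthm}\label{thm:convex}
A curve functional $f$ satisfies smoothing, convex union and homogeneity if and only if there is a non-empty compact set $\cB$ of geodesic currents such that
\begin{equation}\label{eq:max}
 f(C)=\max_{\mu\in\cB}i(\mu,C)\qquad\text{for every multi-curve }C.
\end{equation}
There is exactly one such $\cB$ that is convex and downward closed.
\end{mainthm}

It follows that convex functionals are monotone for domination, and hence do not increase when several crossings are smoothed simultaneously. This answers the questions of \cite[\S\S11.5--11.6]{MGT26}. By \cite[\S11.7]{MGT26}, it also shows that they are all convex in train-track coordinates. Theorem~\ref{thm:quasi} gives oriented and quasi-convex versions.

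\subsection{The smoothing order}

Write $C\sms D$ if $D$ is obtained from $C$ by a finite sequence of smoothings, each at a crossing that is essential at that stage. Then $C$ dominates $D$. The converse fails, as observed by Neumann-Coto \cite{NC01}. We show that it holds asymptotically. For currents $\mu,\nu$ with $\nu$ filling, put
\[
 \Dil(\mu,\nu)=\sup_c\frac{i(\mu,c)}{i(\nu,c)}.
\]
For Liouville currents of hyperbolic metrics, the logarithm of this quantity is W.~Thurston's Lipschitz distance. See Sapir \cite{Sap22} for the extension to filling currents.

\begin{mainthm}\label{thm:rate}
Let $C$ be a filling multi-curve, let $D$ be a non-empty multi-curve, and let $\eps>0$. For all sufficiently large $n$, we have $mC\sms nD$ whenever
\[
 m\ge(\Dil(D,C)+\eps)\,n
 \qquad\text{and}\qquad mC=nD\ \text{ in }H_1(S;\Z/2).
\]
Conversely, $mC\sms nD$ implies the homological condition and $m\ge\Dil(D,C)\,n$.
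\end{mainthm}

The closest precedent is Schrijver's homotopic circulation theorem \cite{Sch91}. When $C$ dominates $D$, it routes a multiple of $D$ along the same multiple of a diagram of $C$. Such a routing resolves many crossings at once and may discard arcs. The smoothing axiom applies only to one essential crossing at a time, and smoothing one crossing can make others inessential; compare \cite{ANC24}. Theorem~\ref{thm:rate} can therefore be applied to functionals with no convexity at all.

\begin{maincor}\label{cor:continuous}
Let $f$ be a homogeneous curve functional satisfying smoothing. The restriction of $f$ to filling multi-curves has a unique continuous homogeneous extension to filling currents, namely
\begin{equation}\label{eq:minmax}
 \bar f(\mu)=\inf_{C\text{ filling}}\Dil(\mu,C)\,f(C).
\end{equation}
The functions obtained in this way are exactly the homogeneous functions on filling currents that are monotone for domination.
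\end{maincor}

\subsection{Local compactness}

The spaces in the next statement are recalled in Definition~\ref{def:properties}.

\begin{mainthm}\label{thm:compact}
For every $K\ge0$, the space $\QConvex_K^+(S)$ is locally compact. So are its closed subspaces, among them
\[
 \Convex(S),\ \Convex^+(S),\ \AConvex^+(S),\ \QConvex_K(S),\ \AQConvex_K(S),\ \AQConvex_K^+(S)
\]
and the subspaces of non-negative functionals. The projectivization of $\Convex(S)$ is compact.
\end{mainthm}

This proves the conjecture of \cite[\S11.9]{MGT26} and answers the local compactness questions there. The proof establishes the upper bound by finitely many curves that is anticipated in that section.

\subsection{Scope}

These results build on the duality theorem of \cite{MGT26} and do not replace it. That theorem is an input to Theorems~\ref{thm:convex} and~\ref{thm:rate}, and to the implication (b)$\Rightarrow$(c) of Theorem~\ref{thm:metric}. Our results concern which functions are lengths. They do not settle the outstanding uniqueness problem, marked length spectrum rigidity for all smooth surfaces without conjugate points.

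The general method of passing from linear inequalities to asymptotic conversions, using the Hahn--Banach theorem and a reusable catalyst, is due to the theory of ordered monoids; see Fritz \cite{Fri17}. The geometric part of our argument is to create and remove the catalyst by essential smoothings.

\subsection{Organization}

Section~\ref{sec:background} fixes terminology and states the results we quote. In Section~\ref{sec:metric} we construct metrics and prove Theorem~\ref{thm:metric}. Section~\ref{sec:convex} proves Theorem~\ref{thm:convex}. Section~\ref{sec:order} proves Theorem~\ref{thm:rate} and Corollary~\ref{cor:continuous}. Section~\ref{sec:compact} proves Theorem~\ref{thm:compact}, and Section~\ref{sec:questions} lists further questions.

\begin{table}[ht]
\begin{tabular}{@{}ll@{}}
\toprule
Notation & Meaning\\
\midrule
$\Gamma$, $\wS$ & fundamental group and universal cover of $S$\\
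$\ell$, $|x-y|$ & length and distance in a fixed hyperbolic metric\\
$[a]$, $a^\pm$ & curve of $a\in\Gamma$; attracting and repelling fixed points\\
$C+D$ & union of multi-curves\\
$\overline C$ & reverse of $C$, equal to $C$ in the unoriented setting\\
$\sm$, $\sms$ & one essential smoothing; a finite sequence of them\\
\bottomrule
\end{tabular}
\medskip
\caption{Notation.}
\end{table}

\section{Background}\label{sec:background}

\subsection{Crossings and smoothings}

A \emph{curve} is a non-trivial free homotopy class of loops, not necessarily primitive. A \emph{multi-curve} is a finite formal sum of curves, and $0$ is the empty one. Curves are unoriented unless we say otherwise. A crossing is \emph{essential} if it occurs in a representative with the least number of crossings. For oriented multi-curves, only the smoothing that respects orientations is allowed.

Two distinct axes of elements of $\Gamma$ have no common endpoint. They either \emph{cross}, or are disjoint and coherently oriented (\emph{parallel}), or are disjoint and oppositely oriented (\emph{anti-parallel}). We apply the same words to the elements. By \cite[\S4.3]{MGT26},
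\begin{align}
 [a]+[b]&\sm[ab] &&\text{if $a,b$ cross},\label{eq:cross}\\
 [ab]\sm[a]+[b],\qquad[ab]&\sm[ab^{-1}] &&\text{if $a,b$ are parallel},\label{eq:parallel}\\
 [a^{m+n}]&\sm[a^m]+[a^n] &&\text{if }m,n\ge1.\label{eq:power}
\end{align}
The smoothing \eqref{eq:cross} respects orientations. Also, $C\sm C'$ implies $C+F\sm C'+F$. Indeed, every representative of $C$ has a crossing with the same smoothings \cite[\S4.2]{MGT26}, and we apply this inside a minimal representative of $C+F$.

We use two standard consequences of north--south dynamics; see \cite[\S\S4.4--4.5]{MGT26}.
\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} If $a,b$ cross and $n\in\Z$, then $a^nb$ crosses $a$ and $ab^n$ crosses $b$.
\item\label{N2} If $a,b$ have distinct axes, the axis of $a^nb^n$ tends to $(b^-,a^+)$ as $n\to\infty$. If $g\ne1$ and $c\in\Gamma$, the axis of $cg^n$ tends to $(g^-,cg^+)$.
\end{enumerate}

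\subsection{Curve functionals and their properties}

\begin{definition}\label{def:properties}
A \emph{curve functional} is a real function $f$ on multi-curves. We consider the following properties.
\begin{itemize}
\item \emph{$K$-quasi-smoothing}: $f(C')\le f(C)+K$ whenever $C\sm C'$. For $K=0$ this is \emph{smoothing}.
\item \emph{Convex union}: $f(C+D)\le f(C)+f(D)$. With equality, $f$ is \emph{additive}.
\item \emph{Homogeneity}: $f(nC)=nf(C)$ for integers $n\ge0$.
\item \emph{Stability}: $f(C^n)=f(nC)$, where $C^n$ has every component raised to the power $n$.
\end{itemize}
The space $\QConvex_K(S)$ consists of the functionals with all four properties, with the topology of pointwise convergence, and $\Convex(S)=\QConvex_0(S)$. The prefix $\mathrm A$ requires additivity. The superscript $+$ refers to oriented multi-curves. We regard unoriented functionals as oriented ones by forgetting orientations.
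\end{definition}

\subsection{Geodesic currents}

A geodesic current is a $\Gamma$-invariant Radon measure on the space of unoriented geodesics of $\wS$. We use the following facts about the space $\Curr(S)$ of currents \cite{Bon86,Bon88}. Geometric intersection extends to a continuous symmetric bilinear function $i$. Hyperbolic length $\ell$ is intersection with a current. The space $\mathbb P\Curr(S)$ is compact, metrizable and has no isolated points, and primitive curves are dense in it.

A current $\nu$ is \emph{filling} if $i(\nu,\mu)>0$ for all $\mu\ne0$. By compactness, this is an open condition, $\Dil(\mu,\nu)$ is finite and jointly continuous for $\nu$ filling, and the sets $\{\mu:i(\mu,\nu)\le T\}$ are compact. A current is filling if and only if its intersection numbers with curves have a positive lower bound \cite[Theorem~1.3]{BIPP21}.

A multi-curve $U$ is filling if and only if its geodesic representative cuts $S$ into disks. In that case every axis crosses a lift of $U$. The union of these lifts is connected, so any two are joined by a finite chain of lifts in which consecutive ones cross.

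\begin{theorem}[{\cite[Theorem~A]{MGT26}}]\label{thm:MGT}
A functional on unoriented multi-curves is additive and satisfies smoothing if and only if it equals $i(\mu,\cdot)$ for a geodesic current $\mu$. This current is unique.
\end{theorem}

\section{Construction of the metric}\label{sec:metric}

We count the lifts of a long multi-curve that separate two points, and pass to a limit. The first step is to draw the multi-curve so that this limit is continuous.

\subsection{Spreading out a multi-curve}

\begin{lemma}\label{lem:spread}
There is a constant $L$ such that every multi-curve $M$ with distinct primitive components has a piecewise smooth representative with the following properties.
\begin{enumerate}[(1)]
\item Its lifts form a locally finite family of properly embedded lines, each within distance $L$ of the corresponding axis. Two lifts meet at most once, and then transversely.
\item A hyperbolic segment of length $r\le1$ meets at most $L(r\,\ell(M)+1)$ lifts.
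\item The representative of each component $c$ has length at most $L\,\ell(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a simplicial triangulation of $S$ by small geodesic triangles. There are only countably many closed geodesics, so we may assume that none contains a vertex and that no crossing of closed geodesics lies on an edge. A closed geodesic $c$ crosses the edges at most $L_0\ell(c)$ times, for a constant $L_0$. Thus the geodesic representative of $M$ meets the edges in $N\le L_0\ell(M)$ distinct points. In each triangle it consists of chords, each cutting off one corner.

Independently of $M$, choose the following pieces in each triangle, with disjoint interiors and smooth bi-Lipschitz charts. There are three rectangles, each with its bottom on the middle third of a side. There are three squares, one near each corner. There are six bands, which join the left and right thirds of the top of each rectangle to the squares at the two adjacent corners. Each square receives its two bands on adjacent sides.

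Now redraw $M$. On each edge, space its points evenly in the middle third, keeping their order. In each rectangle, join the points whose chords turn left to evenly spaced points of the left third of the top, by straight segments that preserve their order. Do the same on the right. Continue by parallel strands along the bands. In a corner square, the two halves of a chord arrive at points $(s,0)$ and $(1,t)$. Join them by the hook
\[
 (s,0)\longrightarrow(s,t)\longrightarrow(1,t),
\]
as in the usual diagram of a permutation.

Two new arcs that cut off different corners can meet only in the one rectangle they share, where they are straight. Two arcs at the same corner can meet only in its square, and two hooks meet at most once. So two arcs in a triangle meet at most once, transversely. They therefore meet exactly when their endpoints are linked, which is exactly when the original chords met. Each new lift visits the same triangles as the old one. This proves (1).

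In each piece, the arcs consist of at most two families of disjoint segments. Within a family their spacing is at least a fixed multiple of $1/N$. A ball of radius $r\le1$ meets a bounded number of pieces, and so meets $O(rN+1)$ arcs. This proves (2). Every arc has bounded length, which proves (3).
\end{proof}

\subsection{The limiting pseudo-metric}

Fix a current $\mu\ne0$. Choose distinct primitive curves $c_k$ and weights $\eps_k>0$ with $\eps_kc_k\to\mu$. Since $\ell(c_k)\to\infty$, we have $\eps_k\to0$. Let $M_k$ consist of $c_k$ and all other primitive curves of length at most $T_k$, where $T_k\to\infty$ so slowly that still $\eps_kM_k\to\mu$.

Draw $M_k$ as in Lemma~\ref{lem:spread}, orient it, and call its lifts \emph{walls}. For a wall $w$, let $h_w$ be the indicator function of the closed half-plane on its left. Define a $\Gamma$-invariant pseudo-metric on $\wS$ by
\[
 d_k(x,y)=\eps_k\sum_w|h_w(x)-h_w(y)|.
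\]
Call a path \emph{straight} if every $h_w$ is monotone along it. Then $d_k$ is additive along straight paths, and each wall is straight.

The sequence $\eps_k\ell(M_k)$ is bounded, so Lemma~\ref{lem:spread}(2) gives a constant $L'$ with
\begin{equation}\label{eq:lip}
 d_k(x,y)\le L'(|x-y|+\eps_k).
\end{equation}
Pass to a subsequence converging on a countable dense set of pairs. By \eqref{eq:lip}, it converges uniformly on compact sets to an invariant pseudo-metric $d$ with $d(x,y)\le L'|x-y|$.

\begin{proposition}\label{prop:spectrum}
Let $g\ne1$. Then $d(x,gx)\ge i(\mu,[g])$ for every $x$. For some $x$, there is a continuous path from $x$ to $gx$ of $d$-length $i(\mu,[g])$.
\end{proposition}

\begin{proof}
The number $i(M_k,[g])$ counts the $\langle g\rangle$-orbits of walls whose endpoints link those of the axis of $g$. For such a wall, $h_w(g^nx)$ has different limits as $n\to\pm\infty$. Each of these orbits thus contributes at least $\eps_k$ to $d_k(x,gx)$, and
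\begin{equation}\label{eq:lower}
 d_k(x,gx)\ge\eps_k\,i(M_k,[g]).
\end{equation}
This gives the first statement.

For large $k$, the primitive root of $g$ is a component of $M_k$, so there is a $g$-invariant wall $w_k$. A wall with linked endpoints crosses $w_k$ once, and all other walls are disjoint from it. Hence equality holds in \eqref{eq:lower} for $x\in w_k$. By Lemma~\ref{lem:spread}, there are fundamental segments of $w_k$ for $g$ that have bounded hyperbolic length and lie in a fixed compact set. A subsequence converges uniformly to a path from some $x$ to $gx$. Additivity along the segments passes to the limit. The $d$-length of this path is therefore $d(x,gx)=i(\mu,[g])$.
\end{proof}

Let $\hat d(x,y)$ be the infimum of the $d$-lengths of continuous paths from $x$ to $y$. Then $d\le\hat d\le L'|x-y|$, and $d$ and $\hat d$ give every path the same length. So $\hat d$ is a Lipschitz length pseudo-metric with translation lengths $i(\mu,\cdot)$. This proves the last statement of Theorem~\ref{thm:metric}, the case $\mu=0$ being trivial.

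\subsection{Filling currents}

Assume from now on that $\mu$ is filling.

\begin{lemma}\label{lem:proper}
There are $\alpha,\beta>0$ such that $d_k(x,y)\ge\alpha|x-y|-\beta$ for all large $k$ and all $x,y$. The same holds for $d$.
\end{lemma}

\begin{proof}
By continuity of $\Dil$, there is $\alpha>0$ with $\eps_ki(M_k,c)\ge\alpha\ell(c)$ for all curves $c$ and all large $k$. Represent elements of $\Gamma$ by matrices in $\SL_2(\R)$, up to sign. These span the space of $2\times2$ matrices, so we can choose a basis $s_1,\dots,s_4$ among them. Then $\max_j|\tr(gs_j)|$ is comparable to $\|g\|$, and hence to $e^{|o-go|/2}$ for a base point $o$. So for each $g$ there is $j$ with $\ell(gs_j)\ge|o-go|-O(1)$. By \eqref{eq:lower} and \eqref{eq:lip},
\[
 d_k(o,go)\ge d_k(o,gs_jo)-d_k(o,s_jo)\ge\alpha|o-go|-O(1).
\]
The lemma follows by cocompactness.
\end{proof}

The next fact is a standard property of pseudoline arrangements.

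\begin{lemma}\label{lem:straight}
Any two points off the walls of $M_k$ are joined by a straight path that avoids the crossings of walls. Every point off the walls lies on a straight path that tends to infinity in both directions.
\end{lemma}

\begin{proof}
Take a path in general position with the fewest wall crossings. Suppose it crosses a wall $w$ more than once. Let $P$ be the subpath between two consecutive crossings of $w$, and let $P'\subset w$ have the same endpoints. Any other wall that meets $P'$ does so once, so it separates the endpoints and meets $P$. Replacing $P$ by a push-off of $P'$ thus saves at least two crossings, a contradiction.

For the second statement, take a wall containing a side of the complementary region of the point. Push it slightly towards that region, and add a detour to the point inside the region.
\end{proof}

Let $Y$ be the metric space obtained from $(\wS,d)$ by identifying points at distance zero, and let $\pi\colon\wS\to Y$ be the projection. It is Lipschitz, and it is proper by Lemma~\ref{lem:proper}. Closed balls in $Y$ are compact.

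\begin{proposition}\label{prop:fibers}
The space $Y$ is geodesic. Every fiber of $\pi$ is a compact connected set that does not separate $\wS$.
\end{proposition}

\begin{proof}
Given $x,y$, choose points $x_k\to x$ and $y_k\to y$ off the walls of $M_k$, and join them by paths $P_k$ as in Lemma~\ref{lem:straight}. By Lemma~\ref{lem:proper}, the $P_k$ lie in a fixed compact set. Along $P_k$, the function $d_k(x_k,\cdot)$ increases in steps of $\eps_k$. Approximate midpoints of the $P_k$ therefore subconverge to a $d$-midpoint of $x$ and $y$. A complete metric space with midpoints is geodesic.

If $d(x,y)=0$, the $d_k$-diameter of $P_k$ tends to zero. A Hausdorff limit of the $P_k$ is then a connected subset of the fiber containing $x$ and $y$. So the fibers are connected.

Suppose that $x$ lies in a bounded component of the complement of a fiber $Z$. For large $k$, so does $x_k$. A bi-infinite straight path through $x_k$ meets $Z$ at a point $z_k$ before $x_k$ and at a point $z_k'$ after it. Hence
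\[
 d_k(z_k,x_k)\le d_k(z_k,z_k')\longrightarrow0,
\]
by uniform convergence on $Z\times Z$. This gives $d(x,Z)=0$, so $x\in Z$, a contradiction.
\end{proof}

We use Moore's theorem in the following form \cite[\S25]{Dav86}. A continuous surjection from a closed surface onto a compact metric space is a uniform limit of homeomorphisms if all of its fibers are \emph{cellular}, that is, intersections of closed disks each contained in the interior of the previous one. A non-separating continuum in the plane is cellular.

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
Assume (c). By Proposition~\ref{prop:spectrum}, the non-trivial elements of $\Gamma$ move every point of $Y$ by at least a fixed positive amount. So $Y\to Y/\Gamma$ is a covering and a local isometry, and $Y/\Gamma$ is a compact geodesic space.

Each fiber of $\pi$ is cellular and disjoint from its translates. Small disk neighborhoods of it therefore embed in $S$, and the induced map $q\colon S\to Y/\Gamma$ has cellular fibers. By Moore's theorem, $q$ is a uniform limit of homeomorphisms, and so is homotopic to one. Pull back the metric by this homeomorphism.

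A loop in the class $q_*[g]$ lifts to a path in $Y$ from some $y$ to $gy$, and conversely. Since $Y$ is geodesic, the infimal length in this class is
\[
 \inf_y d(y,gy)=i(\mu,[g]).
\]
This proves (a). The Hausdorff $2$-measure is finite because $q$ is Lipschitz.

Assume (a). Loops of small diameter are contractible, so $f$ has a positive lower bound on curves. It satisfies smoothing because every representative of a multi-curve has a crossing corresponding to any given essential crossing, and regluing there preserves length \cite[\S8.4]{MGT26}. This gives (b). Finally, (b) implies (c) by Theorem~\ref{thm:MGT} and \cite[Theorem~1.3]{BIPP21}.
\end{proof}

\begin{remark}
The metric cannot in general be smooth Riemannian. For such a metric, rounding a corner shows that \eqref{eq:cross} strictly decreases length. Word length for the standard generators satisfies (b) by \cite[\S8.3]{MGT26}, and it has crossing generators $a,b$ with $f([ab])=f([a])+f([b])=2$.
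\end{remark}

\section{Duality for convex curve functionals}\label{sec:convex}

In this section multi-curves are either all oriented or all unoriented.

\subsection{Deleting components}

If $a$ crosses $x$, then \eqref{eq:cross} and \ref{N1} give
\begin{equation}\label{eq:delete}
 [a^{-1}]+[a]+[x]\ \sm\ [a^{-1}]+[ax]\ \sm\ [x].
\end{equation}
This pair of moves is used in \cite[\S2.5]{MGT26} to prove non-negativity.

\begin{lemma}\label{lem:delete}
Let $U$ be filling, let $R$ be any multi-curve, and let $D\ne0$. Then
\[
 R+\overline R+U\sms U,\qquad D+R+\overline R+U+\overline U\sms D.
\]
The number of smoothings depends only on $R$ and $U$.
\end{lemma}

\begin{proof}
Every component of $R$ crosses a component of $U$, so \eqref{eq:delete} removes it together with its reverse. For the second statement, form the graph on the components of $D+U$ in which crossing components are adjacent. Each component of $U$ is at finite distance from $D$. Remove the components of $U$, with their reverses, in decreasing order of this distance. At each step a crossing component closer to $D$ is still present.
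\end{proof}

\subsection{Supporting functionals}

Let $V$ be the rational vector space with the curves as a basis, and let $V_+$ be its non-negative cone. We use the Hahn--Banach theorem over $\Q$: if $P\colon V\to\R$ is sublinear and $v\in V$, there is a $\Q$-linear $\phi\colon V\to\R$ with $\phi\le P$ and $\phi(v)=P(v)$.

\begin{proposition}\label{prop:support}
Let $f$ satisfy convex union and homogeneity, and let $K\ge0$. Let $\mathcal M$ be a set of triples $(E,E',\kappa)$, called moves, with $\kappa\ge0$ and
\begin{equation}\label{eq:move}
 f(E'+F)\le f(E+F)+\kappa\qquad\text{for all multi-curves }F.
\end{equation}
Suppose that $(E,E',K)\in\mathcal M$ whenever $E\sm E'$. Then for every multi-curve $D$ there is an additive functional $\phi\le f$ with $\phi(D)=f(D)$ and with $\phi(E')\le\phi(E)+\kappa$ for every move.
\end{proposition}

\begin{proof}
Extend $f$ to $V_+$ by homogeneity. For $v\in V$, put
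\[
 P(v)=\inf\Bigl\{f(C)+\sum_jt_j\kappa_j\ :\ C\in V_+,\quad C-v=\sum_jt_j(E_j-E_j')\Bigr\},
\]
where the sums are finite, the $t_j$ are non-negative rationals, and $(E_j,E_j',\kappa_j)\in\mathcal M$. By \eqref{eq:delete}, $c+\overline c$ is a sum of two vectors $E_j-E_j'$ for every curve $c$. If $v=v_+-v_-$ with $v_\pm\in V_+$, we may thus take $C=v_++\overline{v_-}$. So $P(v)<\infty$.

We claim that $P=f$ on $V_+$. Clearly $P\le f$ there. For the other inequality, clear denominators and repeat moves as needed. We are given multi-curves $C,D$ with $C-D=\sum_j(E_j-E_j')$, and must show that $f(D)\le f(C)+\kappa$, where $\kappa=\sum_j\kappa_j$.

Set $R=\sum_jE_j'$. Then $C+R=D+\sum_jE_j$, and performing the moves turns this into $D+R$. Since $R$ is restored, it can be used repeatedly. By \eqref{eq:move},
\[
 f(nD+R+F)\le f(nC+R+F)+n\kappa\le nf(C)+n\kappa+f(R+F)
\]
for all $n$ and $F$. Take $F=\overline R+U+\overline U$ with $U$ filling. If $D\ne0$, Lemma~\ref{lem:delete} shows that the left side is at least $nf(D)-O(1)$. Divide by $n$ and let $n\to\infty$. If $D=0$, apply the case just proved to $C+U$ and $U$, and use convex union to get $0\le f(C)+\kappa$. This proves the claim.

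The function $P$ is subadditive and positively homogeneous. As $P(0)=0$ and $P<\infty$, it never takes the value $-\infty$. Choose a linear $\phi\le P$ with $\phi(D)=P(D)=f(D)$. Then $\phi\le f$ on multi-curves, and $\phi(E'-E)\le P(E'-E)\le\kappa$ for every move.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
A functional of the form \eqref{eq:max} clearly has the three properties. Conversely, let $f$ have them, and set
\[
 \cB_f=\{\mu\in\Curr(S): i(\mu,C)\le f(C)\text{ for all multi-curves }C\}.
\]
This set is closed, convex and downward closed. It is compact, because $i(\mu,U)\le f(U)$ for a filling $U$. Apply Proposition~\ref{prop:support} with $K=0$ and the smoothings as moves. By Theorem~\ref{thm:MGT}, each $\phi$ it produces is dual to a current, which lies in $\cB_f$. This proves \eqref{eq:max}.

Now let $\cB$ be compact, convex and downward closed, and suppose that it satisfies \eqref{eq:max}. Then $\cB\subset\cB_f$. Let $\mu\in\cB_f$, and for curves $c_1,\dots,c_r$ put $I(\nu)=(i(\nu,c_j))_j\in\R^r$. We have
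\[
 t\cdot I(\mu)\le\max_{\nu\in\cB}t\cdot I(\nu)
\]
for all non-negative integer vectors $t$, and hence for all $t\in\R_{\ge0}^r$. So no hyperplane strictly separates $I(\mu)$ from the closed convex set $I(\cB)-\R_{\ge0}^r$. That is, some $\nu\in\cB$ has $i(\nu,c_j)\ge i(\mu,c_j)$ for all $j$. By compactness, a single $\nu\in\cB$ works for all curves. It dominates $\mu$, so $\mu\in\cB$.
\end{proof}

\begin{theorem}\label{thm:quasi}
Every $f\in\QConvex_K^+(S)$ is the pointwise maximum of the elements of $\AQConvex_K^+(S)$ below it. The same holds for unoriented functionals.
\end{theorem}

\begin{proof}
By \cite[Theorem~A]{MGT21}, such an $f$ extends to a function on oriented geodesic currents. In particular, it is unchanged when a component $[a^n]$ is replaced by $n[a]$. Apply Proposition~\ref{prop:support}, taking as moves the smoothings with cost $K$, and these replacements and their inverses with cost $0$.
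\end{proof}

\section{Converting multi-curves by smoothings}\label{sec:order}

We return to unoriented multi-curves. In the previous section, convex union let us add the auxiliary multi-curve $R$ at bounded cost. Now we must produce it by smoothings.

\subsection{Creating components}

Fix a filling multi-curve $U$. Write $E\succeq E'$ if
\[
 E+2nU\sms E'+2U\qquad\text{for some }n\ge1.
\]
By Lemma~\ref{lem:delete}, this then holds for all larger $n$. The relation $\succeq$ is transitive, is preserved by adding a multi-curve to both sides, and is implied by $\sms$. The same lemma gives $2E\succeq0$ for every $E$.

\begin{lemma}\label{lem:create}
We have $0\succeq2E$ for every multi-curve $E$.
\end{lemma}

\begin{proof}
Let $G$ be the set of non-trivial $a\in\Gamma$ with $0\succeq2[a]$. It is invariant under conjugation and inversion, and contains the elements representing components of $U$. By \eqref{eq:cross} and \eqref{eq:parallel}:
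\begin{enumerate}[(i)]
\item if $a,b\in G$ cross, then $ab\in G$;
\item if $a,b$ are parallel and $ab\in G$, then $a\in G$.
\end{enumerate}
Each $a\in G$ crosses some $u\in G$. By (i), \ref{N1} and induction, $a^nu\in G$ for all $n\ge1$. This element crosses $u^{-1}$, so $a^n\in G$.

Let $\Lambda$ be the closure of the set of axes of elements of $G$. Suppose that two geodesics of $\Lambda$ cross. Approximate them by the axes of crossing elements $a,b\in G$, and apply \ref{N2} to $a^{\pm n}b^{\pm n}\in G$. We find that
\begin{itemize}
\item[$(*)$] if two geodesics of $\Lambda$ cross, then every geodesic joining an endpoint of one to an endpoint of the other lies in $\Lambda$.
\end{itemize}
Let $l_0,\dots,l_k$ be distinct geodesic lifts of $U$ in which consecutive ones cross, and let $\xi$ be an endpoint of $l_0$. We claim that the geodesics from $\xi$ to both endpoints of $l_j$ lie in $\Lambda$, for all $j\ge1$. For $j=1$ this is $(*)$. The line $l_{j+1}$ separates the endpoints of $l_j$ and does not end at $\xi$. So it crosses one of the two geodesics from $\xi$ to those endpoints, and $(*)$ gives the inductive step. Endpoints of lifts of $U$ are dense in the circle. Hence $\Lambda$ contains every geodesic.

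Finally, let $c\ne1$. Choose an oriented geodesic $(\xi,\zeta)$ parallel to the axis of $c$. The point $c\zeta$ lies between $\zeta$ and $c^+$, so it differs from $\xi$. Choose $g\in G$ with $(g^-,g^+)$ so close to $(\xi,c\zeta)$ that $(g^-,c^{-1}g^+)$ is still parallel to the axis of $c$. By \ref{N2}, $c$ and $c^{-1}g^n$ are parallel for large $n$. Their product $g^n$ lies in $G$, so $c\in G$ by (ii).
\end{proof}

\begin{proposition}\label{prop:parity}
If $E$ and $E'\ne0$ have the same class in $H_1(S;\Z/2)$, then $E+2nU\sms E'$ for all sufficiently large $n$.
\end{proposition}

\begin{proof}
The relation $\succeq$ is symmetric. Indeed, if $F\succeq F'$, then Lemma~\ref{lem:create} gives
\[
 F'\succeq F'+2F\succeq2F'+F\succeq F.
\]
Its equivalence classes thus form a vector space $Q$ over $\Z/2$. Let $\psi(a)\in Q$ be the class of $[a]$, with $\psi(1)=0$. Then $\psi(a^{-1})=\psi(a)$.

We claim that $\psi(ab)=\psi(a)+\psi(b)$. For crossing or parallel pairs this follows from \eqref{eq:cross} and \eqref{eq:parallel}. If $a,b$ are anti-parallel, then $a,b^{-1}$ are parallel, and $[ab^{-1}]$ smooths to both $[ab]$ and $[a]+[b]$. Otherwise $a,b$ are powers of one element, and we use \eqref{eq:power}.

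So $\psi$ factors through $H_1(S;\Z/2)$, and $E\succeq E'$. Lemma~\ref{lem:delete} removes the remaining $2U$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate} and Corollary~\ref{cor:continuous}}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Smoothing preserves mod $2$ homology and does not increase intersection numbers. This gives the converse statement.

Put $\lambda=\Dil(D,C)$. Let $\Delta\subset V$ be the rational convex cone generated by the vectors $E-E'$ with $E\sm E'$. By \eqref{eq:delete}, $V_+\subset\Delta$. By Proposition~\ref{prop:parity} with $U=C$, for every curve $c$ there is $n$ with $2nC\sms2c$, and so $nC-c\in\Delta$. Hence
\[
 P(v)=\inf\{t\in\Q:tC-v\in\Delta\}
\]
is less than $+\infty$ for all $v\in V$. It is at least $\ell(v)/\ell(C)$, since $\ell\ge0$ on $\Delta$, and it is sublinear.

Choose a linear $\phi\le P$ with $\phi(D)=P(D)$. For $v\in\Delta$ we have $\phi(-v)\le P(-v)\le0$. So $\phi$ satisfies smoothing, and $\phi=i(\mu,\cdot)$ by Theorem~\ref{thm:MGT}. Also $\phi(C)\le P(C)\le1$. Therefore
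\[
 P(D)=i(\mu,D)\le\lambda\,i(\mu,C)\le\lambda.
\]
Fix a rational number $p/q\in(\lambda,\lambda+\eps)$ with $p,q>0$. Then $pC-qD\in\Delta$. After multiplying $p$ and $q$ by a common integer, we can write
\[
 pC-qD=\sum_j(E_j-E_j'),\qquad E_j\sm E_j'.
\]
In particular, $pC$ and $qD$ are homologous mod $2$. With $R=\sum_jE_j'$, we obtain $pC+R\sms qD+R$, and hence
\begin{equation}\label{eq:catalyst}
 kpC+R\sms kqD+R\qquad\text{for all }k\ge0.
\end{equation}

Let $m,n$ be as in the theorem. Write $n=kq+r$ with $0\le r<q$, and put $s=m-kp$. Then $s\ge(\lambda+\eps-p/q)n$, and $sC$ is homologous to $rD$ mod $2$. Apply Proposition~\ref{prop:parity} with $U=C$ and $E\in\{0,C\}$. Only finitely many cases occur, so for all large $n$ we get $sC\sms2R+rD+2C$. Now \eqref{eq:catalyst} and Lemma~\ref{lem:delete} give
\[
 mC\sms kpC+2R+rD+2C\sms nD+2R+2C\sms nD.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:continuous}]
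Let $C$ be filling. Applying Theorem~\ref{thm:rate} with $m,n$ even gives
\[
 f(D)\le\Dil(D,C)\,f(C)\qquad\text{for all }D.
\]
Applying it with $D=C$ and $m=2n$ gives $f(C)\ge0$. So \eqref{eq:minmax} defines a non-negative homogeneous function that agrees with $f$ on filling multi-curves. It satisfies
\begin{equation}\label{eq:dil}
 \bar f(\mu)\le\Dil(\mu,\nu)\,\bar f(\nu)
\end{equation}
for filling $\mu,\nu$. Hence it is monotone, and it is continuous because $\Dil$ is. It is unique because multiples of filling curves are dense in the open set of filling currents.

Conversely, let $h$ be a homogeneous monotone function on filling currents. It is non-negative and satisfies \eqref{eq:dil}, so it is continuous. The functional $f(D)=\inf_{C\text{ filling}}\Dil(D,C)h(C)$ is homogeneous and monotone on all multi-curves, and hence satisfies smoothing. It agrees with $h$ on filling multi-curves, so $\bar f=h$.
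\end{proof}

\begin{remark}
The filling hypotheses are needed. If $[a]$ is simple, then $2[a]$ dominates $[a^2]$, but no multiple of $[a]$ has an essential crossing. The functional equal to $\ell$ on filling multi-curves and to $0$ on the others is homogeneous and satisfies smoothing, but it has no continuous extension to $\Curr(S)$.
\end{remark}

\section{Local compactness of spaces of functionals}\label{sec:compact}

\begin{lemma}\label{lem:factor}
Outside finitely many conjugacy classes, every $c\in\Gamma$ is a product $c=ab$ of crossing elements with $\ell(a),\ell(b)<\ell(c)$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $c_n$ with $\ell(c_n)\to\infty$. After conjugating and passing to a subsequence, their oriented axes converge. Choose upper half-plane coordinates in which the limit runs from $0$ to $\infty$, and work in the preimage of $\Gamma$ in $\SL_2(\R)$. With suitable signs, $e^{-\ell(c_n)/2}c_n\to\diag(1,0)$.

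It suffices to find a group element
\begin{equation}\label{eq:matrix}
 a=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}
 \qquad\text{with }\beta\gamma>0,\quad|\delta|<1.
\end{equation}
Indeed, the fixed points of $a$ have product $-\beta/\gamma<0$, so $a$ crosses $c_n$ for large $n$. By \ref{N1}, it also crosses $b_n=a^{-1}c_n$. Moreover, $|\tr b_n|/|\tr c_n|\to|\delta|<1$. Thus $c_n=ab_n$ is a factorization of the required kind, a contradiction.

Put $u_t=\diag(e^t,e^{-t})$. By cocompactness, there are $t_k\to\infty$ and group elements $g_k,g_k'$ with
\[
 u_{t_k}=g_kx_k,\qquad u_{-t_k}=g_k'y_k,\qquad x_k\to x,\quad y_k\to y\quad\text{in }\SL_2(\R).
\]
Axes are dense in the space of geodesics, so there is a group element $h$ with $x^{-1}h^+\in(0,\infty)$ and $y^{-1}h^-\in(-\infty,0)$. Projectively, $x^{-1}h^jy$ tends to the matrix
\[
 \begin{pmatrix}x^{-1}h^+\\1\end{pmatrix}\begin{pmatrix}1&-y^{-1}h^-\end{pmatrix},
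\]
whose entries are positive. Fix $j$ so that the off-diagonal entries of $x^{-1}h^jy$ have positive product, and consider
\[
 a=g_kh^j(g_k')^{-1}=u_{t_k}\,(x_k^{-1}h^jy_k)\,u_{t_k}.
\]
Multiplying on both sides by $u_{t_k}$ preserves the off-diagonal entries and multiplies the lower right entry by $e^{-2t_k}$. So \eqref{eq:matrix} holds for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Let $\Phi$ be the finite set of oriented curves that are exceptions to Lemma~\ref{lem:factor}. For $T\ge0$, put
\[
 \mathcal N_T=\{f\in\QConvex_K^+(S):f\le T\text{ on }\Phi\}.
\]
Every $f$ has some $\mathcal N_T$ as a neighborhood. Each $\mathcal N_T$ is closed in the space of all functions on oriented multi-curves. By Tychonoff's theorem, it suffices to bound $|f(C)|$ on $\mathcal N_T$ for each $C$.

For crossing $a,b$, we have $f([ab])\le f([a])+f([b])+K$. By Lemma~\ref{lem:factor}, induction on hyperbolic length, and convex union, there is an integer $N_C$ such that
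\begin{equation}\label{eq:upper}
 f(C)\le N_C(T+K)\qquad\text{for all }f\in\mathcal N_T.
\end{equation}
If $C$ has $r$ components and $U$ is filling, then $2r$ oriented smoothings turn $C+\overline C+U$ into $U$, by \eqref{eq:delete}. Hence $f(C)+f(\overline C)\ge-2rK$. Together with \eqref{eq:upper} for $\overline C$, this bounds $f(C)$ from below. So $\mathcal N_T$ is compact.

The other spaces in the theorem are cut out by closed conditions. Finally, elements of $\Convex(S)$ are non-negative by the last inequality, and by \eqref{eq:upper} only the zero functional vanishes on $\Phi$. The compact set $\{f\in\Convex(S):\max_\Phi f=1\}$ therefore meets every ray.
\end{proof}

\section{Further questions}\label{sec:questions}

\subsection{Regularity of the metric}

The metric in Theorem~\ref{thm:metric} is a Lipschitz quotient of a hyperbolic one, and it depends on the approximating sequence.

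\begin{question}
Which filling currents are marked length spectra of geodesic metrics that are bi-Lipschitz equivalent to a hyperbolic metric? Can the metric in Theorem~\ref{thm:metric} be chosen to depend continuously on the current?
\end{question}

\subsection{The error in the conversion rate}

The proof of Theorem~\ref{thm:rate} gives no estimate on how large $n$ must be.

\begin{question}
Can the term $\eps n$ in Theorem~\ref{thm:rate} be replaced by a constant depending only on $C$ and $D$?
\end{question}

\end{document}
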